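\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cj}{\overline}
\newcommand{\ft}{\widehat}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of unconditional uniqueness for DNLS on $\R$]
{A short proof of unconditional uniqueness for the derivative nonlinear
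Schr\"odinger equation on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mosincat and Yoon
that the derivative nonlinear Schr\"odinger equation (DNLS) is
unconditionally well-posed in $H^s(\R)$ for $s>\frac12$. No normal form
reduction is used. After a gauge transformation, the equation itself places
every solution in a Bourgain space $X^{0,b}$ with $b>\frac12$, and one
trilinear estimate then controls the difference of two solutions at the
level of $L^2$. The same estimate yields existence and Lipschitz dependence
on the data in $H^s(\R)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the derivative nonlinear
Schr\"odinger equation (DNLS)
\begin{equation}\label{DNLS}
\begin{cases}
i\dt u+\dx^2u=i\dx(|u|^2u)\\
u|_{t=0}=u_0\in H^s(\R),
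\end{cases}
\qquad (t,x)\in\R\times\R,
\end{equation}
a completely integrable model from plasma physics \cite{KN}. By a
\emph{solution} on a time interval $J$ we mean a function
$u\in C(J;H^s(\R))$ that satisfies the equation in the sense of
distributions. For $s>\frac12$ the nonlinearity lies in
$C(J;H^{s-1}(\R))$, so this is equivalent to the Duhamel formula.

Takaoka \cite{Tak} proved local well-posedness for $s\ge\frac12$, with
uniqueness among those solutions whose gauge transform lies in a Bourgain
space of regularity $s$. Following Kato \cite{Kato}, one calls the problem
\emph{unconditionally} well-posed if uniqueness holds in all of
$C(J;H^s(\R))$. Win \cite{Win} established this for $s=1$, and Mosincat and
Yoon \cite{MY} for $s>\frac12$. Kishimoto treated the torus for $s>\frac12$
in \cite{Kis1}, and reached $s=\frac12$ on both the line and the torus in
\cite{Kis2}. The proofs in \cite{MY,Kis1,Kis2} all rest on an infinite
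iteration of normal form reductions, a scheme developed on the line in
\cite{KOY}. For the global theory, which we do not discuss, see
\cite{BP,HKNV}.

\subsection{Main result}
We give a new proof of the main theorem of \cite{MY}.

\begin{theorem}\label{main}
Let $s>\frac12$. Then DNLS is unconditionally locally well-posed in
$H^s(\R)$. More precisely:
\begin{itemize}
\item[(i)] For every $R>0$ there is $T>0$ such that \eqref{DNLS} has a
solution $u\in C([-T,T];H^s(\R))$ whenever $\|u_0\|_{H^s}\le R$, and the map
$u_0\mapsto u$ is Lipschitz from this ball to $C([-T,T];H^s(\R))$.
\item[(ii)] Two solutions in $C(J;H^s(\R))$ that agree at one time agree on
the whole interval $J$.
\end{itemize}
\end{theorem}

\subsection{The method}
The usual gauge transformation turns \eqref{DNLS} into
\begin{equation}\label{gDNLS}
(\dt-i\dx^2)w=\Ncal(w):=-w^2\dx\cj w+\tfrac i2|w|^4w .
\end{equation}
Suppose for this discussion that $\frac12<s<1$. If $w$ is any solution of
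\eqref{gDNLS}, then $e^{-it\dx^2}w(t)$ is bounded in $H^s$ and Lipschitz in
$H^{s-1}$, locally in time. It therefore has $s$ time derivatives with values
in $L^2$; that is, $w\in X^{0,s}$. Since $s>\frac12$, it follows that $w$
obeys the same bilinear estimate as a free wave with $L^2$ data.

We estimate the difference $d=w_1-w_2$ of two solutions in $X^{0,b}$, with
$b$ slightly above $\frac12$. The cubic terms contribute
\[
\big((w_1+w_2)\dx\cj{w_1}\big)\,d+w_2^2\,\dx\cj d .
\]
The first term is $d$ times a potential in $H^{s-1}$. The bilinear estimate
gains half a derivative, which is more than the $1-s$ derivatives needed. For
the second term, we take $d$ at frequency $N$ and remove from $w_2$ its
spatial frequencies $\gtrsim N$ and its temporal frequencies $\gtrsim N^2$.
The removed pieces are small enough to pay for the derivative. What remains is
nonresonant, because complex conjugation moves $d$ from the parabola
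$\tau=-\xi^2$ to the parabola $\tau=\xi^2$.

\subsection{Comments and remarks}
The idea of deducing $X^{s,b}$ regularity from the equation goes back to
Zhou's work on KdV \cite{Zhou}; see \cite{GOT} for a recent adaptation. The
argument closest to ours is that of Win \cite{Win}, who places $H^1$ solutions
of DNLS in $X^{\frac12,\frac12}$ and proves uniqueness there. As explained in
\cite[Section~1.3]{MY}, that route is closed for $s<1$, since the trilinear
estimate of \cite{Tak} fails at regularities below $\frac12$.

The new ingredient here is Lemma~\ref{lem:tri}, which avoids this obstruction
by treating the three factors differently. One factor is measured at the level
of $L^2$, while for the other two we keep the $L^\infty_tH^s_x$ bound alongside
the Bourgain norm. Combining these two kinds of information, and estimating
differences in a weaker norm, are also features of the energy method of
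Molinet and Vento \cite{MV} and of Molinet, Pilod, and Vento \cite{MPV}.

The other ingredients are known, and we include their short proofs. The gauge
transformation is that of Hayashi and Ozawa \cite{Hay,HO}; for rough solutions
we justify it by regularization, as in \cite{Kis2}. The bilinear estimate is
the $X^{0,b}$ form of an identity of Ozawa and Tsutsumi \cite{OT}. Estimates of
this type were applied to DNLS by Gr\"unrock \cite{Gru}, and recently to
nonlocal equations by Hadama \cite{Had}. The Duhamel estimate is a variant of
the one in \cite{GTV}. Part (i) of Theorem~\ref{main} is Takaoka's result
\cite{Tak}, which we recover from Lemma~\ref{lem:tri} in a few lines. Our
argument does not reach the endpoint $s=\frac12$ of \cite{Kis2}.

\subsection{Organization of the paper}
Section~\ref{sec:gauge} reduces the theorem to equation \eqref{gDNLS}.
Section~\ref{sec:lin} collects the linear and bilinear estimates,
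Section~\ref{sec:nonlin} contains the trilinear estimate, and
Section~\ref{sec:proof} completes the proof.

\subsection{Notation}
We fix $s>\frac12$ and choose $0<\eps<\frac1{18}$ so that $\frac12+9\eps\le s$.
We set
\[
\sigma=\tfrac12+9\eps,\qquad b=\tfrac12+\eps,\qquad \beta=\tfrac12-2\eps,
\]
so that $\frac13<\beta<1-b<\frac12<b<\sigma<1$. Implicit constants may depend
on $s$ and $\eps$. We fix $\eta\in C_c^\infty((-2,2))$ with $0\le\eta\le1$ and
$\eta=1$ on $[-1,1]$.

We write $L=\dt-i\dx^2$, $S(t)=e^{it\dx^2}$, and $\jb{\xi}=(1+\xi^2)^{1/2}$. The
space-time Fourier transform is denoted by $\F f=\ft f(\tau,\xi)$, and
\[
\|f\|_{X^{r,a}}=\|S(-t)f\|_{H^a_tH^r_x}
=c\,\big\|\jb{\xi}^r\jb{\tau+\xi^2}^a\ft f\,\big\|_{L^2_{\tau,\xi}}
\]
is the norm of Bourgain \cite{Bou}. Since $b>\frac12$, the space $X^{r,b}$
embeds in $C(\R;H^r)\cap L^\infty_tH^r_x$.

For $r>\frac12$, the space $H^r(\R)$ is an algebra that embeds in $L^\infty$. By
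duality and interpolation,
\begin{equation}\label{product}
\|fg\|_{H^{r-1}}\lesssim\|f\|_{H^r}\|g\|_{H^{r-1}}\qquad(r>\tfrac12).
\end{equation}
We also use the classical fact \cite{Str} that, uniformly over all intervals
$J\subset\R$, bounded or not,
\begin{equation}\label{cutoff}
\|\ind_Jf\|_{H^\alpha}\lesssim\|f\|_{H^\alpha}\qquad(0\le\alpha<\tfrac12).
\end{equation}

\section{The gauged equation}\label{sec:gauge}

For $\kappa=\pm1$, put
\[
\Gcal_\kappa(f)=e^{-i\kappa\theta_f}f,\qquad
\theta_f(x)=\int_{-\infty}^x|f(y)|^2\,dy .
\]
Since $|\Gcal_\kappa(f)|=|f|$, the maps $\Gcal_1$ and $\Gcal_{-1}$ are inverse to
each other.

\begin{lemma}\label{lem:gauge}
The maps $\Gcal_{\pm1}:H^s\to H^s$ are Lipschitz on bounded sets. A function
$u\in C(J;H^s)$ solves DNLS if and only if $w=\Gcal_1(u)$ solves \eqref{gDNLS}.
\end{lemma}

\begin{proof}
Multiplication by a function $m$ has norm
$\lesssim\|m\|_{L^\infty}+\|m'\|_{H^s}$ on $H^s$. Indeed, the low-frequency part
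of $m$ has bounded derivatives of all orders, and the high-frequency part lies
in $H^s$. Thus $f\mapsto\theta_f$ is a bounded quadratic map from $H^s$ to the
Banach algebra of bounded operators on $H^s$. Hence
$f\mapsto e^{-i\kappa\theta_f}$ is Lipschitz on bounded sets with values in this
algebra, which proves the first claim. By duality and interpolation, the same
is true with values in the bounded operators on $H^{s-1}$.

For the second claim we may assume $s=\sigma$. Let
$B(f,F)(x)=2\Re\int_{-\infty}^x\cj fF\,dy$. If $f\in C^1(J;H^\infty)$ and $F=Lf$,
then $\dt\theta_f=-2\Im(\cj f\dx f)+B(f,F)$, and the product rule gives
\begin{equation}\label{gaugeid}
L\Gcal_\kappa(f)=e^{-i\kappa\theta_f}
\Big(F-2\kappa f\dx|f|^2+i|f|^4f-i\kappa fB(f,F)\Big).
\end{equation}
By \eqref{cutoff} with $\alpha=1-\sigma$, we have
$\|B(f,F)\|_{L^\infty}\lesssim\|f\|_{H^\sigma}\|F\|_{H^{\sigma-1}}$. So the
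right-hand side of \eqref{gaugeid} is a continuous function of
$(f,F)\in H^\sigma\times H^{\sigma-1}$ with values in $H^{\sigma-1}$. Mollifying
in $x$, we see that \eqref{gaugeid} holds in the sense of distributions
whenever $f\in C(J;H^\sigma)$ and $F=Lf\in C(J;H^{\sigma-1})$.

For Schwartz functions $f$, and by density for all $f\in H^\sigma$,
\[
B\big(f,\dx(|f|^2f)\big)=\tfrac32|f|^4,\qquad
B\big(f,\Ncal(f)\big)=-\tfrac12|f|^4 .
\]
If $Lu=\dx(|u|^2u)$, then \eqref{gaugeid} with $\kappa=1$ gives
\[
Lw=e^{-i\theta_u}\big(-u^2\dx\cj u-\tfrac i2|u|^4u\big)=\Ncal(w).
\]
If $Lw=\Ncal(w)$, then \eqref{gaugeid} with $\kappa=-1$ gives
\[
Lu=e^{i\theta_w}\big(\dx(|w|^2w)+i|w|^4w\big)=\dx(|u|^2u).\qedhere
\]
\end{proof}

\section{The linear and bilinear estimates}\label{sec:lin}

\begin{lemma}\label{lem:bil}
We have
\begin{gather}
\|f\|_{L^2_tL^\infty_x}\lesssim\|f\|_{X^{0,1/3}},\qquad
\|F\|_{X^{0,-1/3}}\lesssim\|F\|_{L^2_tL^1_x},\label{str}\\
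\|f\cj g\|_{L^2_tH^{1/2}_x}\lesssim\|f\|_{X^{0,b}}\|g\|_{X^{0,b}},\label{bil}\\
\|f\cj g\|_{L^2_tH^{1-\sigma}_x}\lesssim\|f\|_{X^{0,b}}\|g\|_{X^{0,\beta}}.
\label{bil2}
\end{gather}
\end{lemma}

\begin{proof}
The Bessel kernel $k(t)$, whose Fourier transform is $\jb{\tau}^{-2/3}$, is
$O(|t|^{-1/3})$ and decays exponentially. By the dispersive estimate
$\|S(t)\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}$,
\begin{align*}
\|F\|_{X^{0,-1/3}}^2
&=\iint k(t-t')\big(S(t-t')F(t'),F(t)\big)_{L^2_x}\,dt'\,dt\\
&\lesssim\iint\frac{|k(t-t')|}{|t-t'|^{1/2}}\,
\|F(t')\|_{L^1}\|F(t)\|_{L^1}\,dt'\,dt .
\end{align*}
As $|t|^{-1/2}k(t)$ is integrable, Young's inequality gives the second bound in
\eqref{str}. The first is its dual. In particular,
\begin{equation}\label{bil0}
\|f\cj g\|_{L^2_{t,x}}\le\|f\|_{L^\infty_tL^2_x}\|g\|_{L^2_tL^\infty_x}
\lesssim\|f\|_{X^{0,b}}\|g\|_{X^{0,1/3}} .
\end{equation}

Next, fix $(\tau,\xi)$ with $\xi\ne0$ and put
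$\lambda_1=\tau+\tau'+(\xi+\xi')^2$ and $\lambda_2=\tau'+(\xi')^2$. The map
$(\tau',\xi')\mapsto(\lambda_1,\lambda_2)$ is a bijection of $\R^2$ with Jacobian
$2|\xi|$, so
$\iint\jb{\lambda_1}^{-2b}\jb{\lambda_2}^{-2b}\,d\tau'd\xi'=C|\xi|^{-1}$. By the
Cauchy--Schwarz inequality,
\[
|\xi|\,\big|\F(f\cj g)(\tau,\xi)\big|^2\lesssim
\iint\jb{\lambda_1}^{2b}|\ft f(\tau+\tau',\xi+\xi')|^2\,
\jb{\lambda_2}^{2b}|\ft g(\tau',\xi')|^2\,d\tau'd\xi' .
\]
Integrating in $(\tau,\xi)$ and adding \eqref{bil0}, we obtain \eqref{bil}.

Finally, fix $f$ and interpolate between \eqref{bil} and \eqref{bil0}, with
weight $18\eps$ on the latter. This gives \eqref{bil2}, because
$\frac12-9\eps=1-\sigma$ and $b-18\eps(b-\frac13)\le b-3\eps=\beta$.
\end{proof}

For a compact interval $I$ with $0\in I\subset[-1,1]$, we define
\[
\Dcal_IF(t)=\eta(t)\int_0^tS(t-t')\ind_I(t')F(t')\,dt',\qquad t\in\R .
\]

\begin{lemma}\label{lem:duh}
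For $r\in\R$, $\phi\in H^r$, and $F\in L^2_tH^{-1}_x$, we have
\[
\|\eta(t)S(t)\phi\|_{X^{r,b}}\lesssim\|\phi\|_{H^r},\qquad
\|\Dcal_IF\|_{X^{r,b}}\lesssim|I|^\eps\|F\|_{X^{r,-\beta}} .
\]
\end{lemma}

\begin{proof}
The first bound is immediate. For the second, we apply $S(-t)$ and fix the
spatial frequency. It then suffices to show that, for $g\in L^2(\R)$ and
$G(t)=\int_0^t\ind_Ig\,dt'$,
\[
\|\eta G\|_{H^b}\lesssim\|\ind_Ig\|_{H^{b-1}}\lesssim|I|^\eps\|g\|_{H^{-\beta}}.
\]
By \eqref{cutoff}, the functions $\ind_J\eta$ are bounded in $H^{1-b}$ uniformly
in $J$, so $\|G\|_{L^\infty}\lesssim\|\ind_Ig\|_{H^{b-1}}$. The first inequality
follows, since $(\eta G)'=\eta'G+\ind_Ig$ and $b-1<0$. The H\"older and Sobolev
inequalities give
$\|\ind_I\varphi\|_{L^2}\lesssim|I|^{1-b}\|\varphi\|_{H^{1-b}}$. Interpolating
with \eqref{cutoff} for $\alpha=1-b$, we get
$\|\ind_I\varphi\|_{H^\beta}\lesssim|I|^{1-b-\beta}\|\varphi\|_{H^{1-b}}$. As
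$1-b-\beta=\eps$, this is the dual of the second inequality.
\end{proof}

\section{The nonlinear estimates}\label{sec:nonlin}

Let $\Tcal(f_1,f_2,f_3)=f_1(\dx\cj{f_2})f_3$, and let $Z$ be the space with norm
\[
\|f\|_Z=\|f\|_{X^{0,b}}+\|f\|_{L^2_tH^\sigma_x}+\|f\|_{L^\infty_tH^\sigma_x}.
\]
Note that $X^{s,b}\subset Z\subset L^\infty_{t,x}$. By \eqref{product}, $\Tcal$
and $\Ncal$ are continuous on $Z$ with values in $L^2_tH^{\sigma-1}_x$.

\subsection{The estimate in a weak norm}

\begin{lemma}[Trilinear estimate]\label{lem:tri}
Let $f_1,f_2,f_3\in Z$. Then, for each $j\in\{1,2,3\}$,
\[
\|\Tcal(f_1,f_2,f_3)\|_{X^{0,-\beta}}\lesssim
\|f_j\|_{X^{0,b}}\prod_{k\ne j}\|f_k\|_Z .
\]
\end{lemma}

\begin{proof}
\textbf{Case 1:} $j=1$ or $j=3$.

By symmetry, let $j=1$. For a Schwartz function $\varphi$, \eqref{product} and
\eqref{bil2} give
\begin{align*}
\Big|\iint\Tcal(f_1,f_2,f_3)\,\cj\varphi\,dx\,dt\Big|
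&\le\|f_3\dx\cj{f_2}\|_{L^2_tH^{\sigma-1}_x}
\|f_1\cj\varphi\|_{L^2_tH^{1-\sigma}_x}\\
&\lesssim\|f_3\|_Z\|f_2\|_Z\|f_1\|_{X^{0,b}}\|\varphi\|_{X^{0,\beta}},
\end{align*}
and the claim follows by duality.

\smallskip\noindent
\textbf{Case 2:} $j=2$.

By homogeneity and the identity $4f_1f_3=(f_1+f_3)^2-(f_1-f_3)^2$, it suffices
to prove that $\|f^2\dx\cj g\|_{X^{0,-\beta}}\lesssim1$ for $f,g\in Z$ with
$\|f\|_Z\le1$ and $\|g\|_{X^{0,b}}\le1$. For $N=1,2,4,\dots$, let
\[
\Omega_N=\big\{(\tau,\xi):N\le|\xi|<2N,\ \tau\le-N^2/2\big\},
\]
and let $\Omega_0$ be the complement of the union of these sets. Put
$G_N=\F^{-1}(\ind_{\Omega_N}\ft{\dx g})$. Then
$f^2\dx\cj g=f^2\cj{G_0}+\sum_{N\ge1}f^2\cj{G_N}$, with convergence in
$L^2_tH^{\sigma-1}_x$.

On $\Omega_0$ we have $|\xi|<1$ or $\tau+\xi^2\ge\xi^2/2$. Hence
$\|G_0\|_{L^2_{t,x}}\lesssim\|g\|_{X^{0,1/2}}$, and so
$\|f^2\cj{G_0}\|_{L^2_{t,x}}\lesssim1$. It remains to show that
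\begin{equation}\label{dyadic}
\|f^2\cj{G_N}\|_{X^{0,-\beta}}\lesssim N^{-2\eps}\qquad(N\ge1).
\end{equation}

Fix $N$ and write $G=G_N$. Since $\|G\|_{X^{0,b}}\le2N$, \eqref{str} gives
\[
\|G\|_{L^\infty_tL^2_x}+\|G\|_{L^2_tL^\infty_x}\lesssim N .
\]
Define $p$, $q$, and $h$ by
\[
\ft p=\ind_{\{|\xi|\le N/8\}}\ft f,\qquad
\ft q=\eta(16\tau/N^2)\,\ft p,\qquad h=f-p .
\]
The bound on $f$ in $L^\infty_tH^\sigma_x$ controls $h$ and $p$, and $q$ is the
convolution of $p$ in time with a kernel of fixed $L^1$ norm. Moreover,
$|\tau+\xi^2|\ge\frac1{16}N^2-\frac1{64}N^2$ on the Fourier support of $p-q$.
Therefore
\[
\|h\|_{L^\infty_tL^2_x}\lesssim N^{-\sigma},\qquad
\|p\|_{L^\infty_{t,x}}+\|q\|_{L^\infty_{t,x}}\lesssim1,\qquad
\|p-q\|_{L^2_{t,x}}\lesssim N^{-2b}.
\]
The products $p\cj G$ and $q\cj G$ have spatial frequencies $|\xi|\ge N/2$, and
$p,q$ have norm at most $1$ in $X^{0,b}$. So \eqref{bil} gives
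\[
\|p\cj G\|_{L^2_{t,x}}+\|q\cj G\|_{L^2_{t,x}}\lesssim N^{-1/2}\cdot N=N^{1/2}.
\]

We now split
\[
f^2=h^2+2hp+(p-q)(p+q)+q^2 .
\]
For the first three terms, H\"older's inequality gives
\begin{align*}
\|h^2\cj G\|_{L^2_tL^1_x}
&\le\|h\|_{L^\infty_tL^2_x}^2\|G\|_{L^2_tL^\infty_x}
\lesssim N^{1-2\sigma},\\
\|hp\cj G\|_{L^2_tL^1_x}
&\le\|h\|_{L^\infty_tL^2_x}\|p\cj G\|_{L^2_{t,x}}
\lesssim N^{\frac12-\sigma},\\
\|(p-q)(p+q)\cj G\|_{L^2_tL^1_x}
&\le\|p-q\|_{L^2_{t,x}}\|p+q\|_{L^\infty_{t,x}}\|G\|_{L^\infty_tL^2_x}
\lesssim N^{1-2b}.
\end{align*}
By \eqref{str} and $\beta>\frac13$, the same bounds hold in $X^{0,-\beta}$.

The last term is nonresonant. The temporal frequencies of $\cj G$ satisfy
$\tau\ge N^2/2$, and those of $q$ satisfy $|\tau|\le N^2/8$. Hence
$\tau+\xi^2\ge N^2/4$ on the Fourier support of $q^2\cj G$, and
\[
\|q^2\cj G\|_{X^{0,-\beta}}\lesssim
N^{-2\beta}\|q\|_{L^\infty_{t,x}}\|q\cj G\|_{L^2_{t,x}}
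\lesssim N^{\frac12-2\beta}.
\]
The four exponents are $-18\eps$, $-9\eps$, $-2\eps$, and $-\frac12+4\eps$. Each
is at most $-2\eps$, which proves \eqref{dyadic}.
\end{proof}

\begin{corollary}\label{cor:weak}
If $\|f\|_Z,\|g\|_Z\le M$, then
\[
\|\Ncal(f)-\Ncal(g)\|_{X^{0,-\beta}}\lesssim(M^2+M^4)\|f-g\|_{X^{0,b}} .
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:tri} to
$f^2\dx\cj f-g^2\dx\cj g=\Tcal(f-g,f,f+g)+\Tcal(g,f-g,g)$. The difference of
the quintic terms is bounded pointwise by $CM^4|f-g|$, and we estimate it in
$L^2_{t,x}$.
\end{proof}

\subsection{The estimate in the strong norm}
This estimate is needed only for part (i) of Theorem~\ref{main}.

\begin{corollary}\label{cor:strong}
If $\|f\|_{X^{s,b}},\|g\|_{X^{s,b}}\le M$, then
\[
\|\Ncal(f)-\Ncal(g)\|_{X^{s,-\beta}}\lesssim(M^2+M^4)\|f-g\|_{X^{s,b}} .
\]
\end{corollary}

\begin{proof}
The quintic terms are estimated in $L^2_tH^s_x$ by the algebra property. For
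the cubic terms, it suffices to show that
\begin{equation}\label{tristrong}
\|\Tcal(f_1,f_2,f_3)\|_{X^{s,-\beta}}\lesssim\prod_{j=1}^3\|f_j\|_{X^{s,b}} .
\end{equation}
By density, we may assume that each $\ft{f_j}$ has compact support. We may also
assume that $\ft{f_1}$, $\ft{\dx f_2}$, and $\ft{f_3}$ are nonnegative, since
changing their phases to achieve this preserves the right-hand side of
\eqref{tristrong} and does not decrease the left-hand side. With
$\Lambda=\jb{\dx}^s$, the inequality
$\jb{\xi_1-\xi_2+\xi_3}^s\lesssim\sum_j\jb{\xi_j}^s$ gives the pointwise bound
\[
0\le\jb{\xi}^s\F\Tcal(f_1,f_2,f_3)\lesssim
\F\big[\Tcal(\Lambda f_1,f_2,f_3)+\Tcal(f_1,\Lambda f_2,f_3)
+\Tcal(f_1,f_2,\Lambda f_3)\big].
\]
Now apply Lemma~\ref{lem:tri} to each term, with $\Lambda f_j$ in $X^{0,b}$ and
the other two factors in $X^{s,b}\subset Z$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

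By Lemma~\ref{lem:gauge}, it is enough to prove (i) and (ii) for equation
\eqref{gDNLS}. Both parts use the integral equation
\begin{equation}\label{fixed}
W=\eta(t)S(t)w_0+\Dcal_I\Ncal(W).
\end{equation}

\subsection{Existence and Lipschitz dependence}
Let $\|w_0\|_{H^s}\le R$ and $I=[-T,T]$. By Lemma~\ref{lem:duh} and
Corollary~\ref{cor:strong}, there is a constant $C$ such that, if
$T^\eps(R^2+R^4)$ is small enough, the right-hand side of \eqref{fixed} maps the
closed ball of radius $CR$ in $X^{s,b}$ to itself with Lipschitz constant
$\frac12$. The fixed point $W$ lies in $C(\R;H^s)$ and solves \eqref{gDNLS} on
$I$ with data $w_0$. If $W'$ is the fixed point for data $w_0'$ with
$\|w_0'\|_{H^s}\le R$, then
\[
\|W-W'\|_{X^{s,b}}\le C\|w_0-w_0'\|_{H^s}+\tfrac12\|W-W'\|_{X^{s,b}} .
\]
This proves (i).

\subsection{Unconditional uniqueness}
Let $I\subset[-1,1]$ be a compact interval containing $0$, and let
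$w\in C(I;H^s)$ be any solution of \eqref{gDNLS} with
$\sup_{t\in I}\|w(t)\|_{H^\sigma}\le R$. We first extend $w$ to a solution
$W\in Z$ of \eqref{fixed}. Put
\[
v(t)=w(0)+\int_0^t\ind_I(t')S(-t')\Ncal(w(t'))\,dt',\qquad
W(t)=\eta(t)S(t)v(t).
\]
By the Duhamel formula, $v(t)=S(-t)w(t)$ on $I$. Thus $W=w$ on $I$, and $W$
satisfies \eqref{fixed} with $w_0=w(0)$. Since $v$ is constant on each side of
$I$, we have $\|v\|_{L^\infty_tH^\sigma_x}\le R$. By \eqref{product}, we also
have $\|\dt v\|_{L^\infty_tH^{\sigma-1}_x}\lesssim R^3+R^5$. Hence
\[
\|W\|_{L^\infty_tH^\sigma_x}+\|W\|_{X^{\sigma,0}}+\|W\|_{X^{\sigma-1,1}}
\lesssim R+R^5 .
\]
Considering the cases $\jb{\lambda}\le\jb{\xi}$ and $\jb{\lambda}>\jb{\xi}$
separately, and using $b<\sigma<1$, we see that
\[
\jb{\lambda}^b\le\jb{\lambda}^\sigma
\le\jb{\xi}^\sigma+\jb{\xi}^{\sigma-1}\jb{\lambda}.
\]
Taking $\lambda=\tau+\xi^2$, we conclude that
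\begin{equation}\label{apriori}
\|W\|_Z\lesssim R+R^5,\qquad\text{uniformly in }I .
\end{equation}

Now let $w_1,w_2\in C(J;H^s)$ be two solutions that agree at some time, which we
may take to be $t=0$. Let $I$ be a small compact neighborhood of $0$ relative to
$J$, and let $R$ bound the $H^\sigma$ norms of both solutions on $I$. Their
extensions $W_1,W_2\in Z$ satisfy \eqref{fixed} with the same $w_0$. By
Lemma~\ref{lem:duh}, Corollary~\ref{cor:weak}, and \eqref{apriori},
\[
\|W_1-W_2\|_{X^{0,b}}
\lesssim|I|^\eps\|\Ncal(W_1)-\Ncal(W_2)\|_{X^{0,-\beta}}
\le C(R)\,|I|^\eps\|W_1-W_2\|_{X^{0,b}} .
\]
The left-hand side is finite, and we may shrink $I$ without changing $R$. Hence
$W_1=W_2$ once $|I|$ is small enough. The set of times at which $w_1=w_2$ is
therefore open in $J$. It is also closed and nonempty, so it is all of $J$. This
proves (ii) and completes the proof of Theorem~\ref{main}.\qed

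\begin{remark}
Uniqueness also holds in $L^\infty(J;H^s)$. Indeed, a distributional solution of
DNLS in this class is Lipschitz in time with values in $H^{s-2}$. It is
therefore continuous with values in $H^{s'}$ for $\frac12<s'<s$, and
Theorem~\ref{main}\,(ii) applies with $s'$ in place of $s$.
\end{remark}

\end{document}
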